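# Finite-dimensional quotients and amenability of Leavitt path algebras of separated graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koç and Özaydın determined the finite-dimensional quotients of the Leavitt path algebra of a non-separated digraph, and related their existence to amenability. We treat both problems for all finite separated digraphs, and more generally for finite hypergraphs. Over an infinite field we determine exactly which finite-dimensional algebras are quotients. Over any field we prove an alternative: either these quotients come from three elementary algebras, or the algebra maps onto a matrix ring over every finitely generated algebra. We also give a combinatorial criterion for amenability, and show that it is equivalent to the strong rank condition.

## 1. Introduction

### Previous results

Let F be a field. For a row-finite non-separated digraph Γ, Koç and Özaydın [KO1, §6] proved that every finite-dimensional quotient of L(Γ) is a product of algebras Mₙ(F[z]/(f)). A nonzero one exists exactly when Γ has a maximal sink or cycle with finitely many predecessors. For finite Γ this is equivalent to unbounded generating number (UGN) [ANP] and to amenability [ALLW]. The finite-dimensional modules are classified in [KO2]. Lorensen and Öinert [LO] added the strong rank condition and allowed general coefficient rings, again for non-separated digraphs.

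For separated digraphs, [KO1] proves only that a nonzero finite-dimensional quotient exists if and only if a nonzero dimension function of finite support does. Mohan and Suhas [MS] extended this to hypergraphs.

Le Bruyn [LB] describes the dimension vectors of simple modules of formally smooth complex algebras using an auxiliary quiver. In our setting that quiver can have exponentially many vertices. For free products of semisimple algebras, explicit inequalities and wildness results are known [AL, B+].

To my knowledge, neither the finite-dimensional quotients nor amenability had been determined for separated digraphs.

### Definitions

A *hypergraph* H consists of a finite nonempty vertex set V and a finite family R of *relations*

$$u_1+\dots+u_m=w_1+\dots+w_n\qquad(m,n\ge1)$$

between vertices. Repetitions are allowed. Each occurrence of a vertex in a relation is a *port*. A port i has a *label* vᵢ ∈ V and lies in a *side* σ(i). We write $\bar\sigma$ for the side opposite to σ.

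The algebra L = L(H) of [P1] is generated by orthogonal idempotents v ∈ V with sum 1, and by *letters* $x_{ij}=v_ix_{ij}v_j$, one for each ordered pair of opposite ports. Its defining relations are

$$\sum_{j\in\bar\sigma}x_{ij}x_{jk}=\delta_{ik}v_i\qquad(\sigma\text{ a side},\ i,k\in\sigma).$$

The algebra L(Γ,Π) of a finite separated digraph [AG] is the case with one relation $sX=\sum_{e\in X}te$ for each X ∈ Π.

Suppose a relation reads v = w₁ + … + wₙ with all wₜ ≠ v. We may *eliminate* v: delete v and this relation, and substitute w₁ + … + wₙ for v elsewhere. A hypergraph is *reduced* if no elimination is possible. Any reduced hypergraph obtained from H by eliminations is a *reduction* of H. This procedure comes from [KO2]; see also [P2].

Connectedness refers to the graph joining vertices that occur in a common relation. Three connected hypergraphs are called *elementary*:

- the *point*, with one vertex and no relation;
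- the *circle*, with one vertex and one relation v = v;
- the *square*, with four vertices and one relation u₁ + u₂ = u₃ + u₄.

Their algebras are Morita equivalent to F, F[z,z⁻¹] and the free product F² ∗ F², respectively.

A *dimension function* is a vector d ∈ ℕ^V satisfying the relations. Write d_r for the common value of the two sides of r, and put

$$\langle a,b\rangle=\sum_{v\in V}a_vb_v-\sum_{r\in R}a_rb_r .$$

To restrict H to the support of d, delete the other vertices, their ports, and the relations that become 0 = 0. Let H_d be a reduction of this restriction. Let V₀ be the largest support of a dimension function, and let H₀ be a reduction of the restriction to V₀. It is empty if V₀ is.

Call a dimension function d ≠ 0 **admissible** if H_d is connected and one of the following holds.

- H_d is elementary, and d equals 1 at each of its vertices.
- H_d is not elementary, and there are real numbers y_σ, indexed by the sides of H_d, such that

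$$y_\sigma+y_{\bar\sigma}=d_r,\qquad d_v\le\sum_{i:\,v_i=v}y_{\sigma(i)}\tag{1}$$

for every relation $r=\{\sigma,\bar\sigma\}$ and every vertex v of H_d.

### New results

**Theorem A (all finite-dimensional quotients).**

1. If F is algebraically closed, the dimension functions of the finite-dimensional simple L-modules are exactly the admissible ones.
2. Let F be infinite and let B be a finite-dimensional F-algebra. Let T₁,…,T_m be the simple modules of $\bar B=B\otimes\bar F$. Then B is a quotient of L if and only if it has orthogonal idempotents e_v (v ∈ V), possibly zero, with sum 1, such that each $d^s=(\dim T_se_v)_{v\in V}$ is an admissible dimension function and

$$\dim\operatorname{Ext}^1_{\bar B}(T_s,T_t)\le\delta_{st}-\langle d^s,d^t\rangle\quad\text{for all }s,t.\tag{2}$$

**Theorem B (an alternative).** Let F be any field, and let I be the intersection of the ideals of finite codimension in L.

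1. If every component of H₀ is elementary, then L/I is Morita equivalent to a finite product of copies of F, F[z,z⁻¹] and F² ∗ F².
2. Otherwise there is n ≥ 1 such that, for every finitely generated F-algebra B, the algebra M_{kn}(B) is a quotient of L for all sufficiently large k.

An algebra is *amenable* if for each finite-dimensional subspace S and each ε > 0 it has a finite-dimensional subspace W ≠ 0 with dim(W + WS) ≤ (1+ε) dim W. It has *UGN* if there is no module epimorphism Lⁿ → Lⁿ⁺¹. It satisfies the *strong rank condition* if there is no module monomorphism Lⁿ⁺¹ → Lⁿ. The anti-automorphism $x_{ij}\mapsto x_{ji}$ makes these notions left–right symmetric for L(H).

**Theorem C (amenability).** Let F be any field and H′ any reduction of H. The following are equivalent.

1. L is amenable.
2. L satisfies the strong rank condition.
3. L ⊕ L does not embed in L as a right module.
4. H′ contains one of the following:
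   - (i) a vertex occurring in no relation;
   - (ii) a vertex v occurring in exactly one relation, which reads v = v + w₁ + … + w_k with k ≥ 0 and all wₜ ≠ v;
   - (iii) a component that is a square.

Admissibility, the alternative and amenability can all be decided in polynomial time. Indeed, V₀ and (1) are handled by linear programming. Reduction is Gaussian elimination with pivots ±1, so the multiplicities have polynomial bit length by Cramer's rule.

For a non-separated digraph, eliminate each non-sink without a loop using its own relation. The result is again a digraph, and the components of H₀ are points and circles. Theorem B(1) then recovers the description of quotients in [KO1]. Section 7 shows that for separated digraphs, amenability is not determined by the finite-dimensional quotients.

Theorem A(2) needs F infinite: 𝔽₂ × 𝔽₂ satisfies its conditions for the circle, but is not a quotient of 𝔽₂[z,z⁻¹]. Theorem A also holds for infinite row-finite separated digraphs, using finitely supported dimension functions, because restriction to a finite support gives a finite hypergraph.

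## 2. Preliminaries

Modules are right modules unless stated otherwise. Linear maps act on row vectors and are composed from left to right.

An L-module is a family of spaces M_v = Mv together with one isomorphism $g_r:M_\sigma\to M_{\bar\sigma}$ for each relation, where $M_\sigma=\bigoplus_{i\in\sigma}M_{v_i}$. The letters act as the blocks of g_r and g_r⁻¹. So the modules with dimension function d are parametrized by the irreducible variety

$$\operatorname{Rep}(d)=\prod_r GL_{d_r}.$$

Restricting H to a support corresponds to factoring out the ideal generated by the other vertices.

Let M and N have dimension functions a and b. Consider the map

$$\bigoplus_v\operatorname{Hom}_F(M_v,N_v)\to\bigoplus_r\operatorname{Hom}_F(M_\sigma,N_{\bar\sigma}),\qquad \varphi\mapsto(\varphi_\sigma g_r^N-g_r^M\varphi_{\bar\sigma})_r .$$

Its kernel is Hom_L(M,N). Its cokernel is Ext¹_L(M,N), because a block triangular matrix with invertible diagonal blocks is invertible. Hence

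$$\dim\operatorname{Hom}_L(M,N)-\dim\operatorname{Ext}^1_L(M,N)=\langle a,b\rangle.\tag{3}$$

**Lemma 2.1.** Let H′ be a reduction of H, and put L′ = L(H′). There is a Morita equivalence that preserves M_w for each surviving vertex w and sends L to

$$P=w_1L'\oplus\dots\oplus w_\nu L',$$

where every vertex of H′ occurs among the w_s. In particular, L is isomorphic to the algebra of ν × ν matrices with (s,t) entry in w_sL′wₜ.

*Proof.* Consider one elimination, using r: v = u₁ + … + uₙ. Identify M_v with $\bigoplus M_{u_t}$ by g_r, and then forget M_v and g_r. This is an equivalence of module categories. Since wL represents the functor M ↦ M_w, the equivalence sends wL to wL′ for w ≠ v, and vL to ⊕uₜL′. Now iterate. ∎

Choose one *distinguished* port in each side. A *word* is a vertex or a composable product of letters. It is *normal* if it has no subword $x_{ij}x_{jk}$ with j distinguished. We use the following result, which extends the basis theorem of [AG].

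**Basis theorem** [P1, Corollary 19]. For every choice of distinguished ports, the normal words form a basis of L(H).

Let Uₙ be the span of the words of length at most n. Rewriting by the defining relations does not increase length, so Uₙ is spanned by normal words of length at most n.

Call a relation *thick* if both sides have at least two ports, and *thin* otherwise. In a reduced hypergraph, each thin relation reads v = v + w₁ + … + w_k. It is a *loop* if k = 0. If the hypergraph also has a strictly positive dimension function, every thin relation is a loop.

## 3. Proof of Theorem C

Keep the notation of Lemma 2.1. Words and the spaces Uₙ now refer to L′.

**(1) ⇒ (2) ⇒ (3).** This is the standard Følner argument. A monomorphism Lⁿ⁺¹ → Lⁿ of left modules is right multiplication by a matrix. If S is the span of its entries, it embeds Wⁿ⁺¹ in (WS)ⁿ for every subspace W. This contradicts amenability with ε < 1/n. The second implication is immediate.

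**(4) ⇒ (1).** We find a vertex v and nonzero finite-dimensional spaces Wₙ ⊆ vL′, spanned by words, such that for each m

$$\dim(W_nU_m/W_n)/\dim W_n\to0 .$$

In case (i), take Wₙ = Fv.

In case (ii), let {i} be a one-port side of the relation, let j be the opposite port labelled v, and put $y=x_{ji}$. The powers of y are normal. The only letters starting at v are y and the $x_{ij'}$, and $yx_{ij'}=\delta_{jj'}v$. Take Wₙ = span(y,…,yⁿ). Then yᵗU_m ⊆ Wₙ for m < t ≤ n − m, so dim(WₙU_m/Wₙ) ≤ 2m dim U_m.

In case (iii), let v be a vertex of the square. Exactly two normal words of each positive length start at v. So Wₙ = vUₙ has dimension 2n + 1, and WₙU_m = W_{n+m}.

Now view L as a matrix algebra, and choose s with w_s = v. Let $\widetilde W_n$ consist of the matrices supported in row s whose t-th entry lies in Wₙwₜ. Its dimension is at least dim Wₙ. Adjoining its products with all matrices having entries in U_m raises the dimension by at most ν dim(WₙU_m/Wₙ). Hence L is amenable.

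**(3) ⇒ (4).** Assume that none of (i)–(iii) occurs.

Call a normal word of positive length *open* if its last port is not distinguished. An open word followed by any composable normal word is normal. The basis theorem therefore gives:

(∗) If p₁,…,p_h are open words from v to u₁,…,u_h, and none is a prefix of another, then left multiplication by them embeds ⊕uₜL′ in vL′.

Write u ≼ v if uL′ embeds in vL′. This preorder does not depend on the distinguished ports, which we may choose afresh in each use of (∗). Applying (∗) to single letters shows that all labels in a thick relation are equivalent. Call v *doubling* if (vL′)² embeds in vL′.

We claim that every maximal equivalence class K contains a doubling vertex. Suppose K does not. Then:

(†) There is no embedding uL′ ⊕ u′L′ → vL′ with u, u′, v ∈ K.

Consider a thin relation u = u + w₁ + … + w_k in which some v ∈ K occurs. It gives uL′ ≅ uL′ ⊕ ⊕wₜL′. By maximality u ∈ K, and by (†) no wₜ lies in K. Thus u = v and all wₜ ≠ v.

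Let z be the letter of this relation from a one-port side to the opposite port labelled v. Suppose p is an open word from v to K whose first letter belongs to a different relation. Then p and zp contradict (∗) and (†). So:

(‡) No such word p exists.

*Case 1: a vertex of K occurs in a thick relation r.* All labels of r lie in K. A side with at least three ports would give two open letters $x_{ij},x_{ij'}$, contradicting (†). So both sides have two ports.

For each port i of r there is an open letter $x_{ij}$. By (‡), vᵢ occurs in no thin relation. It labels no other port of a thick relation either, since that would give a second open letter from vᵢ to K. Thus r forms a square component, a contradiction.

*Case 2: no vertex of K occurs in a thick relation.* Take v ∈ K. Since (i) and (ii) fail, v occurs in two thin relations, with letters z and z′ as above. If either relation is not a loop, we can make its letter open, contradicting (‡) for the other relation. So both are loops, and z, z′ are units of vL′v.

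Each normal word starting at v is uniquely a reduced word in z^{±1}, z′^{±1} followed by a normal word not starting with one of these letters. Hence vL′ is a free left module over the group algebra of the free group on z, z′. The augmentation ideal of this group algebra is a free right module on z − 1 and z′ − 1. Therefore

$$(\alpha,\beta)\mapsto(z-v)\alpha+(z'-v)\beta$$

embeds (vL′)² in vL′. This contradiction proves the claim.

Let Q be the direct sum of the vL′ over the doubling vertices. Then Qʰ embeds in Q for every h, and Q is a summand of P. By the claim, every wL′ embeds in Q. Thus P ⊕ P embeds in Q, and hence in P. By Lemma 2.1, L ⊕ L embeds in L. ∎

## 4. Simple modules

In this section F is algebraically closed. In the three lemmas, H is connected and reduced, and has a strictly positive dimension function. Let C be the cone of nonnegative real solutions of its relations. It is generated by finitely many dimension functions.

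For a port i, fix an opposite port j. Put $\zeta_i=x_{ij}$ if the relation is a loop, and $\zeta_i=x_{ij}x_{ji}$ if it is thick. We shall use the matrices

$$G(t)=\begin{pmatrix}t&t-1\\1&1\end{pmatrix},\qquad G(t)^{-1}=\begin{pmatrix}1&1-t\\-1&t\end{pmatrix}.\tag{4}$$

**Lemma 4.1.** If d is strictly positive, the trace of ζᵢ takes every value in F on Rep(d).

*Proof.* For a loop with d_v ≥ 2, invertible matrices have every trace. For a loop with d_v = 1 the value 0 must be excepted. In either case the trace takes infinitely many values, which is the only conclusion we shall use.

For a thick relation, choose a basis vector in the summand of each of four ports: i, another port on its side, j, and another port on its side. Let g_r act as G(λ) on the chosen vectors, and as a fixed isomorphism between the spans of the remaining basis vectors. The trace of ζᵢ is then λ plus a constant. ∎

**Lemma 4.2.** If infinitely many non-isomorphic simple modules have dimension function d, then ⟨d,·⟩ ≤ 0 on C. For any dimension function d, this inequality implies that the system (1), written for H, is solvable.

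*Proof.* Given a module N with dimension function a, choose one of these simple modules S that is not a composition factor of N. Then Hom(S,N) = 0, so ⟨d,a⟩ ≤ 0 by (3).

For the second statement, choose a side σ_r of each relation, and write $x(\sigma)=\sum_{i\in\sigma}x_{v_i}$. By Farkas' lemma there are real numbers λ_r such that the linear form

$$\sum_vd_vx_v-\sum_rd_r\,x(\sigma_r)+\sum_r\lambda_r\big(x(\sigma_r)-x(\bar\sigma_r)\big)$$

has no positive coefficient. Take $y_{\sigma_r}=d_r-\lambda_r$ and $y_{\bar\sigma_r}=\lambda_r$. ∎

**Lemma 4.3.** Suppose H is not elementary, d is strictly positive, and (1) is solvable. Then ⟨x, d−x⟩ < 0 for all x ∈ C with x ≤ d and x ≠ 0, d.

*Proof.* We first make all y_σ positive. On a loop at v, replace both values by d_v/2. On a thick relation, replace each value by the nearest point of [½, d_r − ½]. The equations in (1) are preserved. So are the inequalities: if the value of a thick side containing v has decreased, it is now d_r − ½ > d_v, and all other terms are positive.

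Put

$$\eta_v=\sum_{v_i=v}y_{\sigma(i)}-d_v\ge0 .$$

We claim that some η_v is positive. Otherwise $y_{\sigma(i)}\le d_{v_i}$ for every port i, with equality only when i is the only port with its label.

Suppose there is a thick relation r. Each of its sides has a port with $d_{v_i}\le d_r/2$, so $y_\sigma=y_{\bar\sigma}=d_r/2$. Then every port of r has $d_{v_i}\ge d_r/2$. So each side has exactly two ports, and equality holds at all four. Hence H is the square. If there is no thick relation, H has one vertex and h loops. Then η_v = (h−1)d_v, so H is the circle. Both cases are excluded, which proves the claim.

Put t_v = x_v/d_v and t_r = x_r/d_r. For each side σ of r, t_r is the weighted mean of the $t_{v_i}$, i ∈ σ. Hence

$$d_rt_r(1-t_r)=\sum_{i\in\sigma}d_{v_i}t_{v_i}(1-t_{v_i})+\sum_{i\in\sigma}d_{v_i}(t_{v_i}-t_r)^2 .$$

Multiplying by y_σ and summing over all sides gives

$$-\langle x,d-x\rangle=\sum_v\eta_vd_vt_v(1-t_v)+\sum_r\sum_{\sigma\in r}y_\sigma\sum_{i\in\sigma}d_{v_i}(t_{v_i}-t_r)^2 .$$

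All terms are nonnegative. If the second sum vanishes, t is constant by connectedness. If the first also vanishes, the constant is 0 or 1. ∎

**Proof of Theorem A(1).** By restriction and Lemma 2.1, we may assume H = H_d. If H is disconnected, L is a direct product and no simple module has full support. So let H be connected.

The point and the circle are immediate. For the square, a module is a space M_σ with two idempotent operators α and β. The element (α−β)² commutes with both, so it is a scalar on a simple module. The algebra generated by α and β is then spanned by 1, α, β, αβ. Thus dim M_σ ≤ 2, and d = 1 at every vertex. Conversely, g_r = G(λ) with λ ≠ 0, 1 gives a simple module, since all letters act by nonzero scalars.

Now let H be non-elementary. We use the usual incidence count, as in [S]. Let d = a + b with a, b nonzero dimension functions. Consider pairs consisting of a point of Rep(d) and a submodule with dimension function a. They form a closed subvariety of Rep(d) × ∏_v Gr(a_v,d_v), of dimension

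$$\sum_va_vb_v+\dim\operatorname{Rep}(d)-\sum_ra_rb_r=\dim\operatorname{Rep}(d)+\langle a,b\rangle .$$

Its image in Rep(d) is closed, so the simple modules form an open set. If (1) is solvable, Lemma 4.3 shows that each of these finitely many images is proper. So simple modules exist.

Conversely, if simple modules exist, they are dense in Rep(d). The trace of ζᵢ is nonconstant by Lemma 4.1, so they fall into infinitely many isomorphism classes. Lemma 4.2 now gives (1). ∎

The density argument also applies to the circle and the square. For the point, the unique simple module has no self-extensions, so ⟨d,d⟩ = 1. Consequently:

**Corollary 4.4.** If d is admissible and ⟨d,d⟩ ≤ 0, infinitely many non-isomorphic simple modules have dimension function d.

## 5. Proof of Theorem A(2)

Suppose L maps onto B, and let e_v be the image of v. The T_s are pairwise non-isomorphic simple modules over $L\otimes\bar F$, so the dˢ are admissible. Their Ext¹ groups over $\bar B$ embed in those over $L\otimes\bar F$. Thus (3) gives (2).

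For the converse, first let F be algebraically closed, and put J = rad B. If dˢ = dᵗ with s ≠ t, then (2) gives ⟨dˢ,dˢ⟩ ≤ 0. By Theorem A(1) and Corollary 4.4, we can therefore choose pairwise non-isomorphic simple L-modules with dimension functions d¹,…,dᵐ. Identify them with T₁,…,T_m as V-graded spaces. The density theorem gives a surjection

$$\rho:L\to\prod_s\operatorname{End}_F(T_s)=B/J,\qquad \rho(v)=e_v+J .$$

Let K be its kernel. Both L/K² and B/J² are square-zero extensions of the separable algebra B/J, so both split. In such an extension, the ideal is a semisimple bimodule, and the multiplicity of Hom_F(T_s,Tₜ) in it is dim Ext¹(T_s,Tₜ).

Every L-extension of two of the T_s is killed by K². So (2) and (3) give a bimodule surjection K/K² → J/J². Hence ρ lifts to a surjection L → B/J². After conjugating by a unit, we may assume that it sends each v to e_v + J².

For each relation, choose a side σ, and lift the images of the $x_{ij}$ with i ∈ σ to elements of $e_{v_i}Be_{v_j}$. The resulting matrix is a map of finitely generated projective B-modules that is invertible modulo J². It is therefore invertible, and its inverse supplies the remaining letters. We obtain a homomorphism L → B. It is surjective, because a subalgebra of B that maps onto B/J² equals B.

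Now let F be any infinite field. Homomorphisms L → B with v ↦ e_v are given by points of the affine space $\prod e_{v_i}Be_{v_j}$ at which these matrices are invertible. Invertibility and surjectivity are Zariski-open conditions, and both can be checked over $\bar F$. We have shown that this open set is nonempty over $\bar F$. Since F is infinite, it has an F-point. ∎

## 6. Matrix rings over free algebras

**Proposition 6.1.** Let H be connected, reduced and non-elementary, with a strictly positive dimension function. Then H has a strictly positive dimension function d with the following property. For every field F, every s ≥ 1 and all large k, there is a surjection

$$L(H)\to M_{k|d|}(F\langle\xi_1,\dots,\xi_s\rangle),\qquad |d|=\sum_v d_v,$$

sending each v to a diagonal 0–1 matrix of rank kd_v.

We first find an absolutely simple module on which some ζᵢ has a small prescribed primary component. We then insert the free variables into that component.

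*Proof.* **Step 1: the choice of d.** We find d and c > 0 such that ⟨d,d⟩ < 0 and

$$\langle a,kd-a\rangle\le-ck\tag{5}$$

for all k ≥ 1 and all dimension functions a ≤ kd other than 0 and kd. This statement does not involve F, so we may use §4.

Every vertex v labels some port i. The trace of ζᵢ is additive on composition factors, and vanishes on those with S_v = 0. It takes infinitely many values on modules of a fixed strictly positive dimension function. So there are infinitely many simple modules of bounded dimension with S_v ≠ 0. Infinitely many of them share a dimension function.

Summing these functions over v and using Lemma 4.2, we obtain a strictly positive d⁰ with ⟨d⁰,·⟩ ≤ 0 on C. For 0 ≠ x ∈ C, Lemmas 4.2 and 4.3 give ⟨x, kd⁰−x⟩ < 0 for large k. Thus ⟨x,·⟩ is a nonzero functional on the span of C.

Apply Gordan's theorem to finitely many nonzero generators of C. It gives an integral vector u in the span of C with ⟨u,·⟩ < 0 on C∖{0}. For large h, the vector d = hd⁰ + u is a strictly positive dimension function, and ⟨d,·⟩ < 0 on C∖{0}.

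On the polytope {x ∈ C : x ≤ d} we now have

$$\langle x,d-x\rangle\le-c\min(|x|,|d-x|)$$

for some c > 0. Near 0 this holds because the linear term ⟨x,d⟩ dominates. Near d it holds by symmetry. Elsewhere it follows from Lemmas 4.2 and 4.3 by compactness. Taking x = a/k gives (5).

**Step 2: most modules over 𝔽_q are absolutely simple.** Fix q. (Compare [KMP] for free algebras.) We use the bounds

$$\tfrac14q^{n^2}\le|GL_n(\mathbb F_q)|\le q^{n^2},\qquad q^{ab}\le\binom{a+b}{a}_q\le4q^{ab}.$$

Choose a point of Rep(kd)(𝔽_q) uniformly at random. Counting graded subspaces shows that it has a submodule with dimension function a with probability at most $4^{|V|}q^{\langle a,kd-a\rangle}$. There are O(k^{|V|}) choices of a.

A simple module that is not absolutely simple has endomorphism field $\mathbb F_{q^h}$ for some h with 2 ≤ h ≤ k|d|. When h divides n, the number of $\mathbb F_{q^h}$-structures on $\mathbb F_q^n$ is

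$$\gamma(n)=|GL_n(\mathbb F_q)|\,/\,|GL_{n/h}(\mathbb F_{q^h})|,$$

which is within a factor 4 of $q^{n^2(1-1/h)}$. Given such structures on all M_v, the map g_r respects them with probability 1/γ(kd_r). So each h contributes probability at most

$$\prod_v\gamma(kd_v)\Big/\prod_r\gamma(kd_r)\le4^{|V|+|R|}q^{k^2\langle d,d\rangle/2}.$$

By Step 1, the probability of not being absolutely simple is at most $q^{-c'k}$, for some c′ > 0 and all large k.

**Step 3: special matrices.** Fix a relation r and opposite ports i ∈ σ, $j\in\bar\sigma$. Write ζ = ζᵢ. Put ℓ = ⌈k^{1/3}⌉ and m = (s+1)ℓ.

If r is thick, write M_σ = M₁ ⊕ M₂ and $M_{\bar\sigma}=M_3\oplus M_4$, where M₁ and M₃ are the summands of i and j. Take G(t) from (4), with rows indexed by 1, 2 and columns by 3, 4. If r is a loop, use only the blocks M₁ = M₃, and take G(t) = (t).

For opposite blocks p and p′, let $G_{pp'}(t)$ be the corresponding entry of G(t) or G(t)⁻¹. Each is a unit of F[t, t⁻¹, (1−t)⁻¹].

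A *frame* on M_p is a pair of maps ι_p: Fᵐ → M_p and π_p: M_p → Fᵐ with ι_pπ_p = 1. It gives a splitting M_p = im ι_p ⊕ ker π_p. Consider the following data.

- A frame on each block. For a loop, the two frames are required to coincide.
- An isomorphism g′ from the sum of the ker π_p on σ to the corresponding sum on $\bar\sigma$. Let $X'_{pp'}$ denote the blocks of g′ and g′⁻¹, extended by zero on im ι_p. Let χ be the characteristic polynomial on ker π₁ of $X'_{13}X'_{31}$, or of $X'_{13}$ for a loop.
- A monic separable polynomial f of degree ℓ, coprime to t(1−t)χ.

Let A = C_f ⊗ I_{s+1}, where C_f is the companion matrix of f. Then

$$X_{pp'}=\pi_pG_{pp'}(A)\iota_{p'}+X'_{pp'}\tag{6}$$

are the blocks of an isomorphism g_r and of its inverse. Call such a g_r *special*. We have

$$\iota_pX_{pp'}=G_{pp'}(A)\iota_{p'},\qquad X_{pp'}\pi_{p'}=\pi_pG_{pp'}(A).\tag{7}$$

Moreover, ζ acts as A on im ι₁ and has characteristic polynomial χ on ker π₁.

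We count special matrices over 𝔽_q for large k. Put n = kd_r. There are at least $\frac14q^{2m\dim M_p-m^2}$ frames on M_p. In the thick case, the number of choices of frames and g′ is therefore at least

$$4^{-5}q^{4mn-4m^2+(n-2m)^2}=4^{-5}q^{n^2}.$$

The same lower bound holds for a loop, since 2mn − m² + (n−m)² = n².

There are at least $q^\ell/(2\ell)$ monic irreducible polynomials of degree ℓ, while deg χ = O(k). So for large k, every choice of frames and g′ admits a suitable f.

Each g_r arises at most $q^{\ell+m^2}$ times. Indeed, there are at most $q^\ell$ choices of f. Given f, we have im ι₁ = ker f(ζ) and ker π₁ = im f(ζ), which leaves at most $q^{m^2}$ choices for the first frame. The equations (7) then determine the other frames, and (6) determines g′.

So g_r is special with probability at least

$$4^{-5}q^{-\ell-m^2}=q^{-O(k^{2/3})}.$$

For large k this exceeds the bound of Step 2. Hence **some absolutely simple module with dimension function kd has g_r special.**

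The same holds over ℚ. Take such a module over 𝔽₂. Describe its frames by adapted bases, and describe g′ and the other relations by invertible matrices. Lift all these matrices, and the monic polynomial f, to ℤ₍₂₎. The conditions on f say that a discriminant and a resultant are nonzero. Absolute simplicity says that certain words span the full matrix algebra, which is the nonvanishing of a determinant. These quantities are nonzero modulo 2, hence nonzero. Extending scalars from the prime field now gives such a module over every F.

**Step 4: inserting free variables.** Put Φ = F⟨ξ₁,…,ξ_s⟩. Let N₀ be the (s+1) × (s+1) matrix with first row (0,ξ₁,…,ξ_s) and all other rows zero. Put

$$N=I_\ell\otimes N_0,\qquad \hat A=A+N .$$

Then N² = 0 and AN = NA. So $f(\hat A)=f'(\hat A)N$ and $f(\hat A)^2=0$. By the conditions on f, the elements $f'(\hat A)$, $\hat A$ and $1-\hat A$ are units of $F[\hat A]$. In particular, N and A lie in $F[\hat A]$.

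Replace A by $\hat A$ in (6), and leave the other relations unchanged. The new blocks $\hat X_{pp'}$ define a homomorphism ψ: L → M_{k|d|}(Φ). We show that ψ is surjective.

Call a matrix over Φ between two blocks *available* if each of its components between individual ports is the image under ψ of an element of the appropriate uLv. Available matrices are closed under F-linear combinations and products. The $\hat X_{pp'}$ are available.

Since f² and χ are coprime, taking polynomials in ψ(ζ) shows that π₁Tι₁ is available for every $T\in F[\hat A]$. The equations (7) hold for $\hat X$ and $\hat A$, and each $G_{pp'}(\hat A)$ is a unit of $F[\hat A]$. So $\pi_pT\iota_{p'}$ is available for all p, p′ and all such T.

The difference $\hat X_{pp'}-X_{pp'}$ has this form. Hence the original blocks $X_{pp'}$ are available. The image of ψ therefore contains the image of the original representation, which is M_{k|d|}(F) by absolute simplicity.

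It follows that im ψ = M_{k|d|}(Φ′) for a subalgebra Φ′ of Φ. As π₁Nι₁ is available, Φ′ contains the entries of N = ι₁(π₁Nι₁)π₁. Thus Φ′ = Φ. ∎

**Proof of Theorem B(2).** Apply Proposition 6.1 to a non-elementary component of H₀, and extend d by zero on the other components. Choose s so that Φ maps onto B. For all large k we obtain a surjection L(H₀) → M_{k|d|}(B).

The algebra L maps onto the algebra of the restriction of H to V₀. By Lemma 2.1, that algebra consists of the matrices with entries in w_sL(H₀)wₜ. Applying our surjection entrywise maps it onto M_{kn}(B), where $n=\sum_t d_{w_t}$. ∎

## 7. Existence of quotients, and examples

The last proposition uses standard arguments. Part (2) adapts M. Hall's method of extending partial permutations. For a C*-algebraic analogue in the one-relator case, see [Ar].

**Proposition 7.1.** Let F be any field.

1. The following are equivalent: V₀ ≠ ∅; L has a nonzero finite-dimensional quotient; L has a nonzero amenable quotient; L has UGN.
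2. The ideal I of Theorem B is generated by V∖V₀.

*Proof.* (1) The first condition implies the second because Rep(d) has F-points. The second clearly implies the third. An epimorphism Lⁿ → Lⁿ⁺¹ of left modules splits, so it gives a monomorphism Aⁿ⁺¹ → Aⁿ for every quotient A. By the Følner argument of §3, the third condition implies UGN.

If V₀ = ∅, Gordan's theorem gives an integer combination of the relations in which every vertex has a positive coefficient. Hence P ≅ P ⊕ L ⊕ Q for some finitely generated projectives P and Q. Adding a complement of P gives Lⁿ ≅ Lⁿ⁺¹ ⊕ Q, so UGN fails.

(2) Vertices outside V₀ kill every finite-dimensional module. After factoring them out, we may assume that H has a strictly positive dimension function d. We must show that I = 0.

Let 0 ≠ α ∈ Uₙ. For large k, embed each $U_{n+1}v$ in a space M_v of dimension kd_v. The isomorphism g_r of the regular module restricts to an injection

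$$(U_n)_\sigma+(U_n)_{\bar\sigma}\,g_r^{-1}\longrightarrow(U_{n+1})_{\bar\sigma},$$

whose domain lies in $(U_{n+1})_\sigma$. Extend it to an isomorphism $M_\sigma\to M_{\bar\sigma}$. In the resulting finite-dimensional module, the letters act on Uₙ as they do in L. So α sends the vector 1 ∈ Uₙ to α ≠ 0. ∎

**Proof of Theorem B(1).** By Proposition 7.1(2) and Lemma 2.1, L/I is Morita equivalent to L(H₀). This is the product of the algebras of the components of H₀. ∎

The conditions that are equivalent in [KO1] thus fall into two classes for separated digraphs. The existence of a nonzero finite-dimensional quotient is equivalent to UGN, while amenability is equivalent to the strong rank condition.

**Example 1.** Take the separated digraph with relations v = w + u, v = w + u and u = u + u. Here V₀ = {v,w} and L/I ≅ M₂(F[z,z⁻¹]). The reduction has relations w + u = w + u and u = u + u, so L is not amenable. Yet L has the same finite-dimensional quotients as the amenable Leavitt path algebra of a cycle of length two.

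**Example 2.** Take the relations v = v + u, w = w + u and w = w. The vertex v satisfies condition (ii), so L is amenable. But H₀ has a component consisting of w with two loops. So L maps onto a matrix ring over every finitely generated algebra.

**Example 3.** Take the single relation u₁ + … + u_m = w₁ + … + wₙ, with distinct vertices, m, n ≥ 2 and m + n ≥ 5. For strictly positive d, the system (1) is solvable exactly when $d_{u_i}+d_{w_j}\le d_r$ for all i and j. This recovers the criterion of [AL] for Fᵐ ∗ Fⁿ.
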